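\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb,mathtools,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\ub}{\boldsymbol{u}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[An explicit sharpened energy-Strichartz inequality]{An explicit constant in the sharpened energy-Strichartz inequality for the wave equation}
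\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Negro proved, by a compactness argument, that the deficit in the sharp Strichartz estimate of Bez and Rogers on $\R^{1+5}$ dominates some multiple of the squared distance from the maximisers. We prove that this multiple can be taken to be $1/(160\pi)$, for all data of finite energy, and that it cannot exceed $1/(30\pi)$.
\end{abstract}

\maketitle

\section{Introduction}
The energy space $\Hc=\dot H^1(\R^5)\times L^2(\R^5)$ consists of pairs of real functions, normed by
\[
\norm{(f_0,f_1)}_\Hc^2=\int_{\R^5}\big(|\nabla f_0|^2+f_1^2\big)\,dx .
\]
For a real solution of $u_{tt}=\Delta u$ on $\R^{1+5}$, write $\ub(0)=(u(0),u_t(0))$. The sharp Strichartz estimate of Bez and Rogers \cite{BR} reads
\begin{equation}\label{eq:BR}
\norm{u}_{L^4(\R^{1+5})}^2\le\frac1{8\pi}\norm{\ub(0)}_\Hc^2 .
\end{equation}
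They also determined the set $\M$ of data that give equality. It is generated from $(4(1+|x|^2)^{-2},0)$ by scalar multiplication, spacetime translations, dilations and phase rotations; see \eqref{eq:M} below. Negro \cite[Theorem~1]{N2} showed that there is some $C>0$ for which
\begin{equation}\label{eq:Negro}
C\dist(\ub(0),\M)^2\le\frac1{8\pi}\norm{\ub(0)}_\Hc^2-\norm{u}_{L^4(\R^{1+5})}^2,
\end{equation}
the distance being measured in $\Hc$. His proof gives no value for $C$. We locate the best one up to a factor of $16/3$.

\begin{theorem}\label{thm:main}
Every real solution of $u_{tt}=\Delta u$ on $\R^{1+5}$ with $\ub(0)\in\Hc$ satisfies
\begin{equation}\label{eq:main}
\frac15\norm{\ub(0)}_\Hc^6\dist(\ub(0),\M)^2\le\norm{\ub(0)}_\Hc^8-(8\pi)^4\norm{u}_{L^4(\R^{1+5})}^8 .
\end{equation}
The largest constant $C_{\mathrm{opt}}$ for which \eqref{eq:Negro} holds satisfies
\begin{equation}\label{eq:bounds}
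\frac1{160\pi}\le C_{\mathrm{opt}}\le\frac1{30\pi}.
\end{equation}
\end{theorem}

The proof of \eqref{eq:Negro} in \cite{N2}, like that of its conformal counterpart \cite{N1}, follows Bianchi and Egnell \cite{BE}. A spectral gap settles a neighbourhood of $\M$, and the profile decomposition of Bahouri and G\'erard \cite{BG} covers the remaining data, at the price of the constant. For the paraboloid and the sphere, Di and Yan \cite{DY} have given upper bounds for the analogous constants and studied whether they are attained.

Explicit lower bounds need a substitute for compactness. For the Sobolev inequality, Dolbeault, Esteban, Figalli, Frank and Loss \cite{DEFFL} use a monotone flow, adapting an idea of Christ. Gon\c calves, Negro and Oliveira e Silva \cite{GNO} recently carried this out with the heat flow for three Schr\"odinger estimates. They obtain constants of order $10^{-7}$ to $10^{-6}$, for nonnegative data. Remainders of a different kind, involving tensor powers of radial or even Schr\"odinger data, appear in \cite{Go,Su}. We know of no earlier explicit global constant for the wave equation. Theorem~\ref{thm:main} needs no assumption of sign or symmetry. The exact value of $C_{\mathrm{opt}}$ remains open.

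Our proof rests on two ideas. The first deals with the failure of conformal invariance in \eqref{eq:BR}. A Schatten norm estimate for a matrix-valued Hankel operator transfers the problem to a quartic functional on the solid light cone, whose spectrum can be computed. The second is that a spectral gap for functions of \emph{three} points of the cone bounds the gradient of this functional from below. Its gradient flow therefore carries an explicit, large set of functions to the extremisers.

Theorem~\ref{thm:main} is proved in Section~2, apart from three eigenvalue formulas, which are derived in the appendix.

\section{Proof of Theorem~\ref{thm:main}}
We will deduce \eqref{eq:main} from Theorem~\ref{thm:cone} below, whose statement needs some notation. On $\R^6$, let
\[
X\cdot Y=X_0Y_0-\sum_{j=1}^5X_jY_j,\qquad N(X)=X\cdot X,\qquad \Omega=\{X_0>0,\ N(X)>0\}.
\]
The product is extended bilinearly to $\C^6$, and $e_0=(1,0,\dots,0)$. Points of $\partial\Omega$ are written $p=(|\xi|,\xi)$, and $d\mu(p)=d\xi/(64\pi^2|\xi|)$. We use the Riesz measures \cite[Ch.~VII]{FK}: $\mu_2=4\mu$ and, for $\nu\ge3$, $d\mu_\nu=c_\nu N^{\nu-3}dX$ on $\Omega$, normalised so that
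\begin{equation}\label{eq:Laplace}
\int e^{-y\cdot X}d\mu_\nu(X)=N(y)^{-\nu},\qquad y\in\Omega .
\end{equation}
In particular $c_4=1/(768\pi^2)$. It follows that $\mu_\nu*\mu_{\nu'}=\mu_{\nu+\nu'}$ and, on applying the d'Alembertian in $y$, that $N\mu_\nu=4\nu(\nu-2)\mu_{\nu+1}$. Since $2p\cdot p'=N(p+p')$, we get
\begin{equation}\label{eq:disint}
(p\cdot p')\,d\mu(p)\,d\mu(p')=d\sigma_X(p,p')\,d\mu_5(X),
\end{equation}
where $\sigma_X$ is the probability measure on $\{p+p'=X\}$ that is invariant under the Lorentz transformations fixing $X$. For $X=e_0$ this means $p=\frac12(1,\omega)$ and $p'=\frac12(1,-\omega)$, with $\omega$ uniform on $\Sph^4$.

Consider the complex Hilbert spaces $\Kc=L^2(p_0\,d\mu)$ and $\Vc=L^2(\mu_5)$. For $f\in\Kc$ put $G_f(X)=\int f(p)f(p')\,d\sigma_X$. By \eqref{eq:disint},
\begin{equation}\label{eq:deficit}
\norm{f}^4-\norm{G_f}^2=\Big|\int\xi\,|f|^2d\mu\Big|^2+\iint(p\cdot p')\,\big|f(p)f(p')-G_f(p+p')\big|^2d\mu\,d\mu .
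\end{equation}
This is the argument of \cite{BR}, which builds on \cite{Fo}, with the remainders kept.

Each real solution of finite energy can be written as $u=2\Re w$, where $w=\int e^{i(t|\xi|+x^\top\xi)}f\,d\mu$ for a unique $f\in\Kc$. The functions $w^2$, $|w|^2$, $\bar w^2$ have essentially disjoint spacetime Fourier supports, so $\norm{u}_{L^4}^4=6\norm{w^2}_{L^2}^2$. By Plancherel's theorem, $\norm{w^2}_{L^2}^2=\frac18(2\pi)^6c_4\norm{G_f}^2$, and
\begin{equation}\label{eq:dictionary}
\norm{\ub(0)}_\Hc^2=2\pi^3\norm{f}^2,\qquad 8\pi\norm{u}_{L^4}^2=2\pi^3\norm{G_f}.
\end{equation}
For $z\in\Omega+i\R^6$ define
\[
g_z(p)=N(2\Re z)^{5/4}e^{-z\cdot p},\qquad E_z(X)=G_{g_z}(X)=N(2\Re z)^{5/2}e^{-z\cdot X}.
\]
Every $E_z$ is a unit vector of $\Vc$. The datum $(4(1+|x|^2)^{-2},0)$ corresponds to $f=8e^{-p_0}$, and so $\M$ corresponds to
\begin{equation}\label{eq:M}
\{c\,g_z:\ c\in\C,\ \Re z\in\R_{>0}\,e_0\}.
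\end{equation}
For these $z$ we have $\norm{g_z}=1$. Thus \eqref{eq:main} is equivalent to
\begin{equation}\label{eq:goal}
1-a(f)^2\le5\big(1-\norm{G_f}^4\big)\quad\text{for }\norm f=1,\qquad\text{where }a(f)=\sup_{\Re z\in\R_{>0}e_0}|\ip f{g_z}|.
\end{equation}

Given $p_1,\dots,p_4\in\partial\Omega$, set
\[
S_1=(p_1\cdot p_2)(p_3\cdot p_4),\qquad S_2=(p_1\cdot p_3)(p_2\cdot p_4),\qquad S_3=(p_1\cdot p_4)(p_2\cdot p_3),
\]
and $W=S_1+S_2-S_3$. With $\omega_i=\xi_i/|\xi_i|$ we have $2p_i\cdot p_j=|\xi_i||\xi_j||\omega_i-\omega_j|^2$. By Ptolemy's inequality the numbers $\sqrt{S_i}$ are the sides of a triangle, so
\begin{equation}\label{eq:Ptolemy}
|W|\le2\sqrt{S_1S_2}.
\end{equation}

\begin{definition}
On $\Vc\otimes\Vc=L^2(\mu_5\otimes\mu_5)$, let $\Pi$ be the orthogonal projection onto the functions of $X+X'$, and define $T$ by
\begin{equation}\label{eq:T}
\ip{TA}{B}=\int W\,A(p_1+p_3,p_2+p_4)\,\overline{B(p_1+p_2,p_3+p_4)}\,d\mu^{\otimes4}.
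\end{equation}
Let $Q=1-\Pi$ and $H=1-T$. For a unit vector $G\in\Vc$, let
\[
h(G)=\ip{H(G\otimes G)}{G\otimes G},\qquad q(G)=\sup_{z\in\Omega+i\R^6}|\ip G{E_z}|^2 .
\]
\end{definition}

The operator $T$ is bounded, by \eqref{eq:Ptolemy} and \eqref{eq:disint}. The permutation $(23)$ shows that it is self-adjoint, and $(14)(23)$ shows that it commutes with the exchange of $X$ and $X'$. Both $T$ and $\Pi$ commute with Lorentz transformations, with dilations, and with multiplication by functions of $X+X'$. In particular, they act separately on the fibres $\{X+X'=P\}\subset\Omega^2$, which are bounded sets.

\begin{theorem}\label{thm:cone}
Every unit vector $G\in\Vc$ satisfies
\begin{equation}\label{eq:barrier}
h(G)\ge\tfrac45\,q(G)\big(1-q(G)\big).
\end{equation}
Moreover, if $h(G)<\frac15$ then $q(G)>\frac12$.
\end{theorem}

Two lemmas connect this with \eqref{eq:goal}. The first bounds $h$ by the Strichartz deficit.

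\begin{lemma}\label{lem:Schatten}
If $f\in\Kc$ and $G\in\Vc$ are unit vectors, then $|\ip{G_f}G|^4\le1-h(G)$.
\end{lemma}
\begin{proof}
Let $\alpha_1,\dots,\alpha_5$ be anticommuting Hermitian $4\times4$ matrices with $\alpha_j^2=1$. For $p\in\partial\Omega$, the matrices $p^\pm=|\xi|\pm\sum_j\xi_j\alpha_j$ are positive semidefinite. Products of one or three of the $\alpha_j$ are traceless, while $\tr(\alpha_i\alpha_j)=4\delta_{ij}$ and $\tr(\alpha_i\alpha_j\alpha_k\alpha_l)=4(\delta_{ij}\delta_{kl}-\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})$. This gives the usual Dirac trace identities
\[
\tr(p_1^+p_2^-)=4\,p_1\cdot p_2,\qquad\tr(p_1^+p_2^-p_4^+p_3^-)=4W.
\]
Let $\mathcal F$ and $\mathcal G$ be the Hilbert--Schmidt operators on $L^2(\mu;\C^4)$ with kernels
\[
f(p_1)f(p_2)\,(p_1^+)^{1/2}(p_2^-)^{1/2}\qquad\text{and}\qquad G(p_1+p_2)\,(p_1^+)^{1/2}(p_2^-)^{1/2}.
\]
Write $\norm\cdot_r$ for the Schatten norms. The trace identities, \eqref{eq:disint} and \eqref{eq:T} give
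\[
\Tr(\mathcal F\mathcal G^*)=4\ip{G_f}G,\qquad\norm{\mathcal G}_4^4=\Tr\big((\mathcal G\mathcal G^*)^2\big)=4\big(1-h(G)\big),
\]
and $\norm{\mathcal F}_2^2=4N\big(\int p|f|^2d\mu\big)\le4$. The range of $\mathcal F$ lies in $\{f\,(p^+)^{1/2}v:v\in\C^4\}$, so its rank is at most four and $\norm{\mathcal F}_{4/3}\le4^{1/4}\norm{\mathcal F}_2\le4^{3/4}$. The lemma follows from H\"older's inequality $|\Tr(\mathcal F\mathcal G^*)|\le\norm{\mathcal F}_{4/3}\norm{\mathcal G}_4$.
\end{proof}

The supremum defining $q$ includes Lorentz boosts of the maximisers, whereas the one defining $a$ does not. The second lemma removes them.

\begin{lemma}\label{lem:boost}
If $f\in\Kc$ is a unit vector, then $|\ip{G_f}{E_z}|\le\frac35+\frac25a(f)$ for all $z\in\Omega+i\R^6$.
\end{lemma}
\begin{proof}
Modulations, dilations and constant phases do not change $a(f)$. So we may assume that $z=y/2$ is real, that $N(y)=1$, and that $\rho:=\ip{G_f}{E_z}\ge0$. Complete $y$ to a Lorentz frame $y,y^1,\dots,y^5$ with $e_0$ in the span of $y$ and $y^1$. Define the real functions
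\[
v=\frac{y\cdot p}{p_0}\,g_z,\qquad v_j=\frac{y^j\cdot p}{p_0}\,g_z .
\]
By \eqref{eq:disint}, $\rho=\ip fv^2-\sum_j\ip f{v_j}^2$. Taking real parts,
\begin{equation}\label{eq:rho}
\rho\le\ip{\Re f}v^2+\sum_{j=1}^5\ip{\Im f}{v_j}^2 .
\end{equation}

Let $r(1,\omega)$ be the coordinates of $p$ in the new frame. Then $p_0=y_0r(1-b\omega_1)$, where $y_0=(1-b^2)^{-1/2}$. Under the probability measure $(y\cdot p)g_z^2\,d\mu$, the direction $\omega$ is uniform on $\Sph^4$. Hence
\[
\norm v^2=\frac1{y_0}\,\E\frac1{1-b\omega_1},\qquad\ip{v_i}{v_j}=\frac{\delta_{ij}}{y_0}\,\E\frac{\omega_j^2}{1-b\omega_1}.
\]
We have $\E\omega_1^{2k}=\frac3{(2k+1)(2k+3)}$. Put $d_k=4^{-k}\binom{2k}k$. Comparing the ratios of consecutive terms shows that $\E\omega_1^{2k}\le d_k/(k+1)$ and $\E\omega_1^{2k+2}\le d_k/5$. Also $\E\omega_j^2\omega_1^{2k}\le\E\omega_1^{2k+2}$, by H\"older's inequality. Since $\sum d_kb^{2k}=y_0$ and $\sum d_kb^{2k}/(k+1)=2y_0/(1+y_0)$, expanding in powers of $b$ yields
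\[
\norm{v_j}^2\le\frac15,\qquad\norm v^2\le\lambda:=\frac2{1+y_0}.
\]
Let $g=g_{e_0/2}$. By \eqref{eq:Laplace}, $\int p\,e^{-\eta\cdot p}d\mu=\eta N(\eta)^{-3}$ for $\eta\in\Omega$, and the choice $\eta=(y+e_0)/2$ gives $\ip vg=\lambda^2$.

Define $\theta,\beta\in[0,\frac\pi2]$ by $\cos\theta=|\ip fg|$ and $\cos\beta=\lambda^{3/2}$. Splitting $f$ and $v$ along $g$ and $g^\perp$, we obtain
\[
x:=|\ip{\Re f}v|\le|\ip fv|\le\lambda^2\cos\theta+\sqrt{\lambda-\lambda^4}\,\sin\theta=\sqrt\lambda\cos(\theta-\beta).
\]
Moreover $\norm{\Im f}^2\le1-x^2/\lambda$. We insert this in \eqref{eq:rho}, and use $\lambda-\frac15\le\frac45\lambda^{5/4}$ together with $\cos t\le e^{-t^2/2}$ for $|t|\le\frac\pi2$:
\[
\rho\le\frac15+\Big(\lambda-\frac15\Big)\frac{x^2}\lambda\le\frac15+\frac45e^{-\frac5{12}\beta^2-(\theta-\beta)^2}\le\frac15+\frac45e^{-\frac5{17}\theta^2}.
\]
The function $-\theta^{-2}\log\cos^2(\theta/2)$ is increasing, and its value at $\frac\pi2$ is $4\pi^{-2}\log2<0.281<\frac5{17}$. Therefore $\rho\le\frac15+\frac45\cos^2(\theta/2)=\frac35+\frac25\cos\theta$, and $\cos\theta\le a(f)$.
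\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:cone}]
Let $\norm f=1$. If $\norm{G_f}^4\le\frac45$, then \eqref{eq:goal} is trivial. Otherwise $\norm{G_f}^4=(4+s^2)/5$ for some $s\in(0,1]$, and so $\norm{G_f}^2\ge(4+s)/5$. Let $G=G_f/\norm{G_f}$. Lemma~\ref{lem:Schatten} gives $h(G)\le(1-s^2)/5$, so $q(G)\ge(1+s)/2$ by Theorem~\ref{thm:cone}. By Lemma~\ref{lem:boost},
\[
\Big(\frac{3+2a(f)}5\Big)^2\ge q(G)\norm{G_f}^2\ge\frac{(1+s)(4+s)}{10}=\Big(\frac{3+2s}5\Big)^2+\frac{(1-s)(2+3s)}{50}.
\]
Hence $a(f)\ge s$, which is \eqref{eq:goal}. This proves \eqref{eq:main}. The lower bound in \eqref{eq:bounds} follows, because $1-t^4\le4(1-t)$.

For the upper bound, take $f=(1+\epsilon\phi)g$, with $g=e^{-|\xi|/2}$ and $\phi=\xi_1(|\xi|-2)$. Under the probability measure $p_0g^2d\mu$, the direction $\omega=\xi/|\xi|$ is uniform and independent of $|\xi|$, and $\E|\xi|^k=(k+4)!/4!$. So $\E\phi^2=192$ and $\E\omega_1\phi=4$. Near $g$, the set \eqref{eq:M} is an embedded submanifold, and its tangent space at $g$ is the real span of $g,ig,p_0g,ip_0g,i\xi_jg$. The function $\phi g$ is real and odd, hence orthogonal to this space for $\Re\ip\cdot\cdot$. The squared distance of $f$ from \eqref{eq:M} is therefore $192\epsilon^2+o(\epsilon^2)$.

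We now evaluate \eqref{eq:deficit}. The first term on its right-hand side is $64\epsilon^2$. For the second, note that
\[
\iint(p\cdot p')\big(\phi(p)+\phi(p')\big)^2g(p)^2g(p')^2\,d\mu\,d\mu=2\cdot192-2\cdot4^2=352 .
\]
By \eqref{eq:sigma} in the appendix, the $\sigma_X$-average of $\phi(p)+\phi(p')$ is $X_1(\frac35X_0-2)$. From $\int X_1^2e^{-tX_0}d\mu_5=10t^{-12}$ we get
\[
\int X_1^2\big(\tfrac35X_0-2\big)^2e^{-X_0}d\mu_5=10\big(\tfrac9{25}\cdot156-\tfrac{12}5\cdot12+4\big)=\tfrac{1568}5 .
\]
Thus $\norm f^4-\norm{G_f}^2=(64+352-\frac{1568}5)\epsilon^2+o(\epsilon^2)$, and $\norm f^2-\norm{G_f}=\frac{256}5\epsilon^2+o(\epsilon^2)$. By \eqref{eq:dictionary}, $8\pi C_{\mathrm{opt}}\le\frac{256}{5\cdot192}=\frac4{15}$.
\end{proof}

\begin{remark}
The local estimate in the arXiv version of \cite[Theorem~2]{N2} is stated with the constant $\frac{36}{85}\frac1{8\pi}$, which the example above rules out. The quadratic form computed there is the full second derivative of the deficit. With the factor $\frac12$ from Taylor's formula, the constant becomes $\frac{18}{85}\frac1{8\pi}$, which is consistent with the example. This does not affect \eqref{eq:Negro}.
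\end{remark}

It remains to prove Theorem~\ref{thm:cone}. All the spectral information will come from the following observation. Take a finite measure on an affine space, having a density and an exponential moment. Let $\Pc_n$ be the space of polynomials of degree at most $n$ that are orthogonal to all those of lower degree. Then $L^2=\bigoplus_n\Pc_n$, and passing to the \emph{leading term} identifies $\Pc_n$ with the homogeneous polynomials of degree $n$ on the underlying vector space. Suppose that a bounded self-adjoint operator maps polynomials to polynomials without raising the degree. Then it preserves each $\Pc_n$, and its eigenvalues there are those of its action on leading terms.

We say that a polynomial on $\R^6$ has \emph{type} $(j,l)$ if it is a linear combination of the polynomials $N(X)^j(\zeta\cdot X)^l$, $\zeta\in\partial\Omega$. By the decomposition into harmonic polynomials for the form $N$, each homogeneous polynomial of degree $n$ is a sum of polynomials of types $(j,l)$ with $2j+l=n$. We write $(a)_k=a(a+1)\cdots(a+k-1)$. The next lemma is proved in the appendix.

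\begin{lemma}\label{lem:poly}
Acting fibrewise, $\Pi$ and $T$ preserve the homogeneous polynomials in $(X,X')$ of each degree. If $\varphi$ has type $(j,l)$ and $n=2j+l$, then
\begin{align}
\Pi[\varphi(X)]&=\kappa_{j,l}\,\varphi(X+X'),\label{eq:kappa}\\
\Pi[D\varphi(X)X']&=r_{j,l}\,\kappa_{j,l}\,\varphi(X+X'),\label{eq:r}\\
T[\varphi(X-X')]&=\tau_{j,l}\,\varphi(X-X')\quad\text{on the subspace }X+X'=0.\label{eq:tau}
\end{align}
Here $D\varphi(X)X'$ is the derivative in the direction $X'$, we have $r_{j,l}\ge5n/(n+4)$, and
\[
\kappa_{j,l}=\frac{(5)_{j+l}(3)_j}{(10)_{j+l}(8)_j},\qquad
\tau_{j,l}=\begin{cases}\dfrac{36\,(-1)^j}{(j+\frac l2+3)(j+\frac l2+4)(l+1)(l+3)},&l\text{ even},\\[2ex]0,&l\text{ odd}.\end{cases}
\]
\end{lemma}

Note that $\tau_{0,0}=1$, and that all the other $\tau_{j,l}$ lie between $\tau_{1,0}=-\frac35$ and $\tau_{2,0}=\frac25$. On a fibre $\{X+X'=P\}$, the operator $\Pi$ is the projection onto $\Pc_0$, and \eqref{eq:tau} is the action of $T$ on leading terms. Consequently
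\begin{equation}\label{eq:HQ}
H=QH=HQ,\qquad\tfrac35Q\le H\le\tfrac85Q .
\end{equation}
In degree two we need an exact formula. Let $\varphi$ have type $(0,2)$ or $(1,0)$, and let
\[
B=\varphi(X)+\varphi(X')=\tfrac12\varphi(X+X')+\tfrac12\varphi(X-X').
\]
The quadratic form $HB-(1-\tau_{j,l})B$ is even in $X-X'$, and by \eqref{eq:tau} it vanishes when $X+X'=0$. So it is a function of $X+X'$, and applying $Q$ gives
\begin{equation}\label{eq:degtwo}
HB=(1-\tau_{j,l})QB,\qquad\text{where }(1-\tau_{j,l},\ \kappa_{j,l})=\begin{cases}(\frac{22}{25},\frac3{11}),&(j,l)=(0,2),\\[.5ex](\frac85,\frac3{16}),&(j,l)=(1,0).\end{cases}
\end{equation}

\begin{proof}[Proof of \eqref{eq:barrier}]
Since $H\ge0$, we may assume that $q=q(G)>0$. Testing against $C_c^\infty(\Omega)$ shows that $E_z\to0$ weakly as $z$ leaves every compact subset of $\Omega+i\R^6$. So the supremum defining $q$ is attained. Modulations, dilations and Lorentz transformations preserve $h$ and act transitively on the $E_z$, so we may assume that it is attained at $E_{e_0/2}=e^{-X_0/2}$.

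Write $G=e^{-X_0/2}\phi$. Then $\phi$ is a unit vector of $L^2(\gamma)$, where $\gamma=e^{-X_0}\mu_5$ is a probability measure. This substitution does not alter the action of $\Pi$ and $T$ on the fibres. Expand $\phi=\sum\phi_n$ with $\phi_n\in\Pc_n(\gamma)$. After a change of phase, $\phi_0=\sqrt q$. Stationarity in $z$ gives $\phi_1=0$. Therefore
\[
h(G)=\sum_n\ip{HF_n}{F_n},\qquad F_n=\sum_{k=0}^n\phi_{n-k}\otimes\phi_k\in\Pc_n(\gamma\otimes\gamma),
\]
and it suffices to prove that $\ip{HF_n}{F_n}\ge\frac45q\norm{\phi_n}^2$ for each $n\ge2$.

Let $n=2$, and put $J\psi=\psi\otimes1+1\otimes\psi$ for $\psi\in\Pc_2(\gamma)$, so that $F_2=\sqrt q\,J\phi_2$. By \eqref{eq:degtwo} and \eqref{eq:kappa}, the operator $J^*HJ$ multiplies a leading term of type $(j,l)$ by $2(1-\tau_{j,l})(1-2\kappa_{j,l})$. Its eigenvalues are thus $\frac45$ and $2$, as required.

Let $n\ge3$. For $U\in\Pi\Pc_n(\gamma\otimes\gamma)$, denote by $U_k$ its component in $\Pc_{n-k}(\gamma)\otimes\Pc_k(\gamma)$. The leading term of $U$ has the form $\varphi(X+X')$, and then those of $U_0$ and $U_1$ are $\varphi(X)$ and $D\varphi(X)X'$. The map $U\mapsto\Pi(U_1-2U_0)$ is self-adjoint on $\Pi\Pc_n(\gamma\otimes\gamma)$. By \eqref{eq:kappa} and \eqref{eq:r} its eigenvalues are $(r_{j,l}-2)\kappa_{j,l}$, and these are positive because $r_{j,l}\ge\frac{15}7$. Hence $\norm{U_1}^2\ge2\norm{U_0}^2$.

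Now take $U=\Pi F_n$. In $QF_n=F_n-U$ we keep only the four distinct components $k=0,1,n-1,n$. By symmetry, and since $\phi_1=0$,
\[
\norm{QF_n}^2\ge2\norm{\sqrt q\,\phi_n\otimes1-U_0}^2+4\norm{U_0}^2\ge\tfrac43q\norm{\phi_n}^2 .
\]
The bound $H\ge\frac35Q$ finishes the proof.
\end{proof}

Inequality \eqref{eq:barrier} says little when $q$ is small, and this is where compactness would normally enter. We use a third variable instead. On $\Vc^{\otimes3}$, let $H_{ij}$, $Q_{ij}$ and $\Pi_{ij}$ denote our operators acting on the variables $X_i,X_j$. The way we diagonalise $\sum\Pi_{ij}$, through functions of a single variable, is borrowed from the work of Carlen, Carvalho and Loss on the Kac model \cite{CCL}.

\begin{proposition}\label{prop:three}
If $\Psi\in\Vc^{\otimes3}$ is symmetric, then
\[
\Re\ip{H_{12}\Psi}{Q_{13}\Psi}\ge\tfrac15\ip{Q_{12}\Psi}\Psi .
\]
\end{proposition}
\begin{proof}
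Let $\bar H$ and $\bar Q$ be the averages of $H_{ij}$ and $Q_{ij}$ over the three pairs, and let
\[
L=\tfrac12(3\bar Q-1)=1-\tfrac12(\Pi_{12}+\Pi_{13}+\Pi_{23}).
\]
These operators preserve symmetric functions. By symmetry we may replace $Q_{13}$ with $\frac12(Q_{13}+Q_{23})=L+\frac12\Pi_{12}$. Since $\Pi_{12}H_{12}=0$, the claim becomes
\begin{equation}\label{eq:three}
\Re\ip{\bar H\Psi}{L\Psi}\ge\tfrac15\ip{\bar Q\Psi}\Psi .
\end{equation}
All the operators act on the fibres $\{X_1+X_2+X_3=P\}$, and by Lemma~\ref{lem:poly} they preserve the spaces $\Pc_n$ of each fibre. So it is enough to prove \eqref{eq:three} for symmetric $\Psi\in\Pc_n$.

The leading terms are now symmetric homogeneous polynomials on $\{X_1+X_2+X_3=0\}$. There, $\Pi_{12}$ produces a polynomial in $X_3$ alone. So the range of $1-L$ consists of sums $\Sigma\varphi=\varphi(X_1)+\varphi(X_2)+\varphi(X_3)$. If $\varphi$ has type $(j,l)$, then \eqref{eq:kappa} gives $\Pi_{12}\Sigma\varphi=(1+2(-1)^n\kappa_{j,l})\varphi(X_3)$, and thus
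\begin{equation}\label{eq:L}
L\,\Sigma\varphi=\big(\tfrac12-(-1)^n\kappa_{j,l}\big)\Sigma\varphi .
\end{equation}
The only other possible eigenvalue of $L$ is $1$.

For $n=0$ both sides of \eqref{eq:three} vanish. For $n=1$ there are no nonzero symmetric leading terms. For $n=2$ every symmetric leading term is of the form $\Sigma\varphi$. By \eqref{eq:L} and \eqref{eq:degtwo}, $L$ then has the eigenvalues $\frac5{22}$ and $\frac5{16}$, and on the respective eigenspaces $\bar H=\frac{22}{25}\bar Q$ and $\bar H=\frac85\bar Q$. The products are $\frac15$ and $\frac12$, so \eqref{eq:three} holds.

Let $n\ge3$. The numbers $\kappa_{j,l}$ decrease in $j$ and in $l$. They are at most $\frac12$, and for $n\ge4$ they are at most $\max(\kappa_{0,4},\kappa_{1,2},\kappa_{2,0})=\frac{14}{143}<\frac1{10}$. So \eqref{eq:L} gives $\frac25\le L\le1$. In particular $\bar Q$ is positive definite, and $(\Phi,\Psi):=\ip{\bar Q\Phi}\Psi$ is a scalar product, whose norm we denote by $|\cdot|$. The operators $A'=\bar Q^{-1}\bar H-\frac35$ and $L'=L-\frac25$ are self-adjoint for it. They satisfy $0\le A'\le1$, by \eqref{eq:HQ}, and $0\le L'\le\frac35$. Hence
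\begin{align*}
\Re\ip{\bar H\Psi}{L\Psi}&=\tfrac6{25}|\Psi|^2+\tfrac25(A'\Psi,\Psi)+\tfrac35(L'\Psi,\Psi)+\Re(A'\Psi,L'\Psi)\\
&\ge\tfrac6{25}|\Psi|^2+\tfrac25|A'\Psi|^2+|L'\Psi|^2-|A'\Psi|\,|L'\Psi|\ \ge\ \tfrac6{25}|\Psi|^2 .
\end{align*}
Since $\frac6{25}>\frac15$, this proves \eqref{eq:three}.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:cone}]
For a unit vector $G$, put $h=h(G)$ and $\varepsilon=\norm{Q(G\otimes G)}^2$. For $A\in\{H,Q\}$ let
\[
Y_A=\int A(G\otimes G)(\,\cdot\,,X')\,\overline{G(X')}\,d\mu_5(X')\in\Vc .
\]
The vectors $Z_H=Y_H-hG$ and $Z_Q=Y_Q-\varepsilon G$ are orthogonal to $G$, and $\norm{Z_Q}\le\norm{Y_Q}\le\sqrt\varepsilon$. With $\Psi=G\otimes G\otimes G$, Fubini's theorem gives $\ip{Y_H}{Y_Q}=\ip{H_{12}\Psi}{Q_{13}\Psi}$. So Proposition~\ref{prop:three} yields $\Re\ip{Z_H}{Z_Q}\ge\varepsilon(\frac15-h)$. Since $h\le\frac85\varepsilon$, we obtain the gradient bound
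\begin{equation}\label{eq:gradient}
\norm{Z_H}\ge\big(\tfrac15-h\big)\sqrt{5h/8}\qquad\text{whenever }h<\tfrac15 .
\end{equation}

We conclude with the classical argument of \L ojasiewicz. Suppose that $h(G)<\frac15$, and solve $\dot G_t=-Z_H(G_t)$ on the unit sphere of $\Vc$, with $G_0=G$. The vector field is tangent to the sphere and Lipschitz, so the solution exists for all $t\ge0$. It satisfies $\frac d{dt}h(G_t)=-4\norm{Z_H}^2$. Thus $h$ is nonincreasing, and \eqref{eq:gradient} gives $\norm{Z_H}\ge c\sqrt h$ along the trajectory, for some $c>0$. It follows that $h(G_t)\to0$, and that $-\frac d{dt}\sqrt h\ge2c\norm{\dot G_t}$ while $h>0$. If $h=0$ the flow is stationary. The trajectory therefore has finite length, and converges to a unit vector $G_\infty$ with $h(G_\infty)=0$.

By \eqref{eq:HQ}, $G_\infty\otimes G_\infty$ is a function of $X+X'$. So $\nabla G_\infty\otimes G_\infty=G_\infty\otimes\nabla G_\infty$ as distributions on $\Omega\times\Omega$. Testing in $X'$ shows that $\nabla G_\infty$ is a constant vector times $G_\infty$, so $G_\infty$ is a multiple of $e^{-z\cdot X}$ for some $z\in\C^6$. Square integrability forces $\Re z\in\Omega$, and hence $q(G_\infty)=1$.

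The functional $q$ is continuous on the unit sphere. By \eqref{eq:barrier} it never equals $\frac12$ along the trajectory, where $h<\frac15$. Since $q(G_t)\to1$, we must have $q(G)>\frac12$.
\end{proof}

\begin{remark}
The same idea gives an explicit constant in the conformal inequality of \cite{N1}, and $T$ is not needed there. Let $\mathbf S$ be the best constant in Foschi's estimate \cite{Fo}, $\norm u_{L^4(\R^{1+3})}\le\mathbf S\norm{\ub(0)}$, where norms and distances of data are taken in $\dot H^{1/2}\times\dot H^{-1/2}$. On the cone in $\R^4$, with $d\mu=d\xi/|\xi|$, the measure $\mu*\mu$ has constant density. So $\norm u_{L^4}^4=\mathbf S^4\norm{\ub(0)}^4(1-\varepsilon)$, where $\varepsilon=\norm{Q(f\otimes f)}^2$ and $f\in L^2(\mu)$ is normalised.

On a fibre $\{p_1+p_2+p_3=P\}$, the projection $\Pi_{12}$ sends $(\zeta\cdot p_1)^l$ to $(\zeta\cdot(P-p_3))^l/(l+1)$, and these powers span the polynomials on the cone. So \eqref{eq:L} holds with $n=l$ and $\kappa=1/(l+1)$, and $L\ge\frac16$ on the symmetric functions orthogonal to constants. Hence $\norm{Z_Q}^2=\ip{\bar Q\Psi}{L\Psi}-\varepsilon^2\ge\varepsilon(\frac16-\varepsilon)$, where $\Psi=f^{\otimes3}$. If $\varepsilon<\frac16$, the flow of $-Z_Q$ converges to a maximiser along a path of length at most
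\[
\int_0^\varepsilon\frac{dt}{4\sqrt{t(1/6-t)}}=\tfrac12\arcsin\sqrt{6\varepsilon}\le\sqrt{6\varepsilon}.
\]
Thus the distance $d$ from the maximisers satisfies $d^2\le6\varepsilon\norm{\ub(0)}^2$, and this is trivial for $\varepsilon\ge\frac16$. It follows that
\[
\tfrac1{12}\mathbf S^2d^2\le\mathbf S^2\norm{\ub(0)}^2-\norm u_{L^4(\R^{1+3})}^2 .
\]
\end{remark}

\appendix
\section{Computations with polynomials on the cone}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
Here we prove Lemma~\ref{lem:poly}. It suffices to treat $\varphi=\varphi_{j,l}:=N(X)^j(\zeta\cdot X)^l$, with $\zeta\in\partial\Omega$. Apply the d'Alembertian $j$ times to \eqref{eq:Laplace}, and then differentiate $l$ times in the direction $-\zeta$, using $N(y-t\zeta)=N(y)-2t\,\zeta\cdot y$. This gives the following classical formula (compare \cite[Ch.~XI]{FK}):
\begin{equation}\label{eq:moment}
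\int\varphi_{j,l}(X)e^{-y\cdot X}d\mu_\nu=c^\nu_{j,l}\,\frac{(\zeta\cdot y)^l}{N(y)^{\nu+j+l}},\qquad c^\nu_{j,l}=2^{2j+l}(\nu)_{j+l}(\nu-2)_j .
\end{equation}

Since $\mu_5*\mu_5=\mu_{10}$, we have $\Pi B=\psi(X+X')$ precisely when
\[
\iint B\,e^{-y\cdot(X+X')}d\mu_5\,d\mu_5=\int\psi(P)e^{-y\cdot P}d\mu_{10}\qquad\text{for all }y\in\Omega .
\]
So \eqref{eq:moment} gives \eqref{eq:kappa}, with $\kappa_{j,l}=c^5_{j,l}/c^{10}_{j,l}$. Every polynomial is a sum of products $\psi(X+X')\varphi(X)$, and hence $\Pi$ preserves the homogeneous polynomials of each degree. The same argument with $\mu_2*\mu_2=\mu_4$ gives
\begin{equation}\label{eq:sigma}
\int\varphi(p)\,d\sigma_X=\frac{(2)_l}{(4)_l}\,\varphi(X)\qquad\text{for }\varphi\text{ of type }(0,l).
\end{equation}
The types with $j\ge1$ vanish on $\partial\Omega$. So the $\sigma_X$-average of any homogeneous polynomial in $(p,p')$ is a homogeneous polynomial in $X$ of the same degree.

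To prove \eqref{eq:r}, note that $\int X'e^{-y\cdot X'}d\mu_5=10\,yN(y)^{-6}$, and that
\[
D\varphi_{j,l}(X)y=l\,(\zeta\cdot y)\,\varphi_{j,l-1}(X)+2j\,(y\cdot X)\,\varphi_{j-1,l}(X).
\]
For $\nu=5$, the transform \eqref{eq:moment} of $\varphi_{j-1,l}$ is homogeneous of degree $-(n+8)$ in $y$. By Euler's identity, inserting the factor $y\cdot X$ multiplies it by $n+8$. Hence \eqref{eq:r} holds with
\[
r_{j,l}=10\,\frac{l\,c^5_{j,l-1}+2j(n+8)\,c^5_{j-1,l}}{c^5_{j,l}}=\frac5{j+l+4}\Big(l+\frac{j(n+8)}{j+2}\Big)\ge\frac{5n}{n+4},
\]
where we used $n+8\ge2(j+2)$ and $j+l\le n$.

\subsection{The operator $T$}
By \eqref{eq:T} and \eqref{eq:disint},
\begin{equation}\label{eq:Tkernel}
TA(X,X')=\frac4{N(X)N(X')}\iint W\,A(p_1+p_3,p_2+p_4)\,d\sigma_X(p_1,p_2)\,d\sigma_{X'}(p_3,p_4).
\end{equation}
Let $A$ be a homogeneous polynomial of degree $n$. By the above, the double integral is a homogeneous polynomial of degree $n+4$ in $(X,X')$. Since $S_1=N(X)N(X')/4$, the bound \eqref{eq:Ptolemy} shows that it vanishes on $\partial\Omega\times\Omega$ and on $\Omega\times\partial\Omega$. The form $N$ is irreducible and $\partial\Omega$ is Zariski dense in its zero set, so this polynomial is divisible by $N(X)N(X')$. Thus $TA$ is a homogeneous polynomial of degree $n$.

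Averaging against $\sigma_{X'}$ preserves the degree of homogeneity. So \eqref{eq:Tkernel} still computes this polynomial for $X'\in-\Omega$, if $\sigma_{X'}$ is understood as the image of $\sigma_{-X'}$ under $(p_3,p_4)\mapsto(-p_3,-p_4)$. By Lorentz invariance and homogeneity, it is enough to check \eqref{eq:tau} at $X=e_0$, $X'=-e_0$. There
\[
p_1=\tfrac12(1,\omega),\quad p_2=\tfrac12(1,-\omega),\quad p_3=\tfrac12(-1,\omega'),\quad p_4=\tfrac12(-1,-\omega'),
\]
with $\omega,\omega'$ independent and uniform on $\Sph^4$. The variable $b=\frac14|\omega+\omega'|^2$ has density $6b(1-b)$ on $[0,1]$, and
\[
\frac W{S_1}=1+b^2-(1-b)^2=2b,\qquad p_1+p_3=-(p_2+p_4)=(0,\sqrt b\,\vartheta),
\]
where $\vartheta$ is uniform on $\Sph^4$ and independent of $b$. After a rotation and a rescaling, $\zeta\cdot X=X_0+X_1$, so that $\varphi_{j,l}(e_0)=1$. Therefore
\[
\tau_{j,l}=\E\big[2b\,\varphi_{j,l}(0,\sqrt b\,\vartheta)\big]=2(-1)^j\,\E\big[b^{j+l/2+1}\big]\,\E\big[\vartheta_1^l\big].
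\]
Finally, $\E b^k=\frac6{(k+2)(k+3)}$, while $\E\vartheta_1^l$ equals $\frac3{(l+1)(l+3)}$ for even $l$ and vanishes for odd $l$. This gives the stated value of $\tau_{j,l}$, and Lemma~\ref{lem:poly} is proved.

\end{document}
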